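\documentclass[onecolumn,prl,aps,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\De}{D_{\mathrm{eff}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}

\title{Total-Positivity Approach to Finite-Time Transport in Periodic and Tilted Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this Letter, we show that the effective drift $v$ and diffusion coefficient $\De$ describe overdamped transport in a one-dimensional periodic system at every finite time, with errors fixed by the period $L$ alone. The reason is an exact decomposition: up to a remainder smaller than $L$, the position is $L$ times a sum of independent Bernoulli variables, even under arbitrary time-dependent driving. For every potential, force and temperature, the variance lies within $L^2/2$ of $2\De t$, each higher cumulant lies within a universal constant of its linear law, and the distribution function lies within $L/\sqrt{\De t}$ of the Gaussian one. The position in the unit cell relaxes at a rate of at least $16\De/L^2$, arbitrarily far from equilibrium. The constants $1/2$ and $16$ are optimal, and a planar example shows that the restriction to one dimension is necessary.
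\end{abstract}
\maketitle

A Brownian particle in a periodic or tilted periodic potential moves at long times like a free particle with a renormalized drift $v$ and diffusion coefficient $\De$. In one dimension both are known by quadrature, from the work of Lifson and Jackson \cite{LJ} at equilibrium and of Stratonovich and Reimann \emph{et al.} \cite{Strat,Reimann} under a tilt. Yang and Peng \cite{YP} recently derived these formulas from one decomposition of the displacement into a bounded corrector and a martingale, which also underlies the central limit theorem for periodic diffusions \cite{Bhat}. Less is known about observations of finite length. The time-dependent mean-square displacement has been analyzed at equilibrium \cite{DO} and near the critical tilt \cite{GD}, the leading corrections to the Gaussian propagator are known \cite{SF,DBK}, and spectral methods give convergence rates for each fixed system \cite{HH}. These results are asymptotic, or involve constants that depend on the landscape.

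This dependence matters because barriers produce exponentially long relaxation times, and a landscape with many wells has many such times. The corrector--martingale decomposition does not exclude a slow mode that keeps the particle far from its effective description long after $\sqrt{\De t}$ has exceeded the period. In two dimensions this does happen.

In this Letter, we prove that it never happens in one dimension. At each fixed time the unbounded part of the displacement is exactly a sum of independent Bernoulli variables [Eq.~(\ref{bern})]. The same structure turns the long-time formulas into finite-time statements with absolute constants, for the variance [Eq.~(\ref{var})], the distribution [Eq.~(\ref{BE})], the trajectory [Eq.~(\ref{clock})] and all cumulants [Eq.~(\ref{cum})]. Unbiased potentials, tilted potentials and periodically varying diffusivities are covered together. The fixed-time bounds also hold for rocking and flashing ratchets.

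We further show that spreading forces relaxation. The position in the cell forgets its initial value exponentially fast in the variance of the displacement [Eq.~(\ref{mix})], so every relaxation rate is at least $16\De/L^2$ [Eq.~(\ref{gap})]. At equilibrium the latter bound is a form of the Lyapunov--Borg inequality \cite{Borg}; see also the recent relaxation--transport bound for reversible diffusion in Ref.~\cite{Zhu}. Out of equilibrium the spectrum is complex and the Rayleigh principle is lost. It has been related to enhanced diffusion \cite{LJC} and constrained by the cycle affinity \cite{KOI}, but to our knowledge the bound by $\De$ is new there.

Finally, we note the origin of our tools. Total positivity of one-dimensional diffusions is due to Karlin and McGregor \cite{KM}, and the classification of totally positive sequences to Edrei \cite{Edrei}. Reading real zeros as independent Bernoulli variables is a standard device \cite{Pitman}, used for free fermions \cite{AI} and recently for dimer fluxes \cite{Kornev}. Phase inequalities like Eq.~(\ref{phase}) appear in Ref.~\cite{Dya}, and periodic totally nonnegative matrices are studied in Ref.~\cite{LP}. Our contribution is to bring these tools to periodic transport and to derive the bounds above.

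{\it Bernoulli decomposition of particle displacement.} We consider
\begin{equation}
 dX_t=b(t,X_t)\,dt+\sqrt{2D(t,X_t)}\,dW_t ,
\end{equation}
where $b$ and $D>0$ are smooth and $L$-periodic in space. A tilted potential corresponds to $D=D_0$ and $b=\beta D_0(F-U')$. We write $Y_t=X_t \bmod L$, and a subscript $x$ means $X_0=x$. We set $L=1$ in the derivations and restore it in the results.

Fix $t>0$. The transition density $p(x,y)$ is smooth and positive, has Gaussian tails, and obeys $p(x+1,y+1)=p(x,y)$. Moreover,
\begin{equation}
 \det[p(x_i,y_j)]_{i,j=1}^n\ge0,\qquad x_1<\dots<x_n,\quad y_1<\dots<y_n .
 \label{KM}
\end{equation}
Indeed, this determinant is the density for $n$ independent particles to arrive without having met \cite{KM}. The proof exchanges two paths at their first meeting and applies to time-dependent coefficients as well.

Call a nonzero finite positive measure a \emph{cell measure} if it is supported in a closed interval of length one. For cell measures $\mu,\nu$, define
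\begin{equation}
 G_{\mu\nu}(z)=\sum_{n\in\mathbb Z}g_nz^n,\qquad g_n=\iint p(x,y+n)\,\mu(dx)\,\nu(dy).
\end{equation}
The number $g_{j-i}$ is the integral of $p$ against the translates $\mu+i$ and $\nu+j$. These translates are ordered, so Eq.~(\ref{KM}) and multilinearity show that all minors of the matrix $(g_{j-i})_{i,j\in\mathbb Z}$ are nonnegative. Edrei's theorem \cite{Edrei} states that a nonzero Laurent series with this property, convergent in an annulus, equals
\begin{equation}
 Cz^me^{a_0z+a_0'/z}\prod_{j\ge1}\frac{(1+a_jz)(1+a_j'/z)}{(1-d_jz)(1-d_j'/z)},
 \label{edrei}
\end{equation}
with $C>0$, $m\in\mathbb Z$ and nonnegative summable parameters. Since $g_n$ has Gaussian tails, $G_{\mu\nu}$ is analytic for $z\neq0$, and $\ln G_{\mu\nu}(r)\le C'(1+\ln^2r)$ for $r>0$. This excludes the poles and the exponential, leaving
\begin{equation}
 G_{\mu\nu}(z)=Cz^m\prod_{j\ge1}(1+a_jz)(1+a_j'/z).
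 \label{prod}
\end{equation}

Take $\mu=\delta_x$ and let $\nu$ be Lebesgue measure on $[c,c+1]$. Then $G_{\mu\nu}=\E_xz^N$, where $N=\lfloor X_t-c\rfloor$ is the cell index. Each normalized factor $(1+a_jz)/(1+a_j)$ generates a Bernoulli variable. Thus, for every driving and all $x,c,t$, we have on an enlarged probability space
\begin{equation}
 X_t=c+L\Big(m+\sum_j\xi_j-\sum_j\xi_j'\Big)+R,\qquad 0\le R<L,
 \label{bern}
\end{equation}
where the $\xi_j,\xi_j'\in\{0,1\}$ are \emph{independent} and have summable means. The martingale of Ref.~\cite{YP} has uncorrelated increments, whose law depends on the landscape. Equation~(\ref{bern}) replaces them by independent steps of fixed size. It holds at each fixed time; the $\xi_j$ depend on $t$ and are not increments of the path.

We need one more consequence of Eq.~(\ref{prod}). Put $z=e^k$ and $k=\kappa+i\theta$. In the strip $|\theta|<\pi$ the function $G_{\mu\nu}$ has no zeros, and $\arg G_{\mu\nu}$ denotes the continuous argument that vanishes at $\theta=0$. Write $\nu\preceq\nu'$ if no point of the support of $\nu$ exceeds a point of the support of $\nu'$. If $\nu\preceq\nu'\preceq\nu+1$ and $0\le\theta<\pi$, then
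\begin{equation}
 0\le\arg G_{\mu\nu}-\arg G_{\mu\nu'}\le\theta .
 \label{phase}
\end{equation}
To see this, call the difference $\phi$. For all $s\ge0$ the sum $\nu+s\nu'$ is a cell measure, so $G_{\mu\nu}/G_{\mu\nu'}$ avoids $(-\infty,0]$ and $|\phi|<\pi$. Since $G_{\mu,\nu+1}=G_{\mu\nu}/z$, the same argument for the pair $\nu',\nu+1$ gives $|\theta-\phi|<\pi$. Both $\phi$ and $\theta-\phi$ are therefore bounded harmonic functions in $0<\theta<\pi$ that vanish at $\theta=0$ and exceed $\theta-\pi$. By the Phragm\'en--Lindel\"of principle both are nonnegative. The same proof shows that $0\le\arg G_{\mu'\nu}-\arg G_{\mu\nu}\le\theta$ when $\mu\preceq\mu'\preceq\mu+1$.

{\it Drift and variance: sharp finite-time corrections.} Call $g$ a \emph{coordinate} if it is nondecreasing and $g(x+1)=g(x)+1$. Examples are $x$, $\lfloor x-c\rfloor$ and, by the comparison theorem, $\E_xX_t$. Over an interval of length at most one, a coordinate increases by a number in $[0,1]$. The difference of two coordinates is thus periodic with oscillation at most one, and has variance at most $1/4$ under any law.

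Write $X_t=y+n$ with $y\in[0,1)$ and $n\in\mathbb Z$. The conditional mean of $n$ given $y$ is $\bar n(y)=\partial_\theta\arg G_{\delta_x\delta_y}|_{k=0}$. By Eq.~(\ref{phase}), this formula makes $-\bar n$ a coordinate. For any coordinate $g$,
\[
 \Var_xg(X_t)=\E_x\Var(n\,|\,y)+\Var_x[g(y)+\bar n(y)] .
\]
The first term does not depend on $g$, and the second lies in $[0,1/4]$. Hence, for every driving and any two coordinates,
\begin{equation}
 |\Var_xg(X_t)-\Var_x\tilde g(X_t)|\le1/4 .
 \label{coord}
\end{equation}

We call the driving \emph{steady} if $b$ and $D$ are independent of time or periodic in time. In the periodic case, all observation times are multiples of the driving period. The law of $Y_t$ then converges exponentially, at some rate, to a stationary law $\rho$, and $\E_\rho(X_t-X_0)=vt$. The limit
\[
 \alpha(x)=\lim_{t\to\infty}(\E_xX_t-vt)=x+\chi(x)
\]
is a coordinate, and $\chi$ is the corrector of Ref.~\cite{YP}. It satisfies $\E_x\alpha(X_t)=\alpha(x)+vt$, so $\alpha$ is smooth and, by the strong maximum principle, $\alpha'>0$. The martingale $M_t=\alpha(X_t)-\alpha(X_0)-vt$ has stationary orthogonal increments under $\rho$, which gives $\E_\rho M_t^2=2\De t$. Since $\chi$ has oscillation at most one, $|\E_xX_t-x-vt|\le L$.

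Now let $V_t(x)=\Var_x\alpha(X_t)$. This function is periodic, and its $\rho$-average is $2\De t$. For $x_1<x_2<x_3$, the Cauchy--Binet formula, Eq.~(\ref{KM}) and positivity of the Vandermonde determinant give
\[
 \det\big[\E_{x_i}\alpha(X_t)^{j-1}\big]_{i,j=1}^3=\int_{y_1<y_2<y_3}\det[p(x_i,y_l)]\,\det[\alpha(y_l)^{j-1}]\,dy\ \ge0 .
\]
This says that $\E_x\alpha(X_t)^2$ is a convex function of $u=\alpha(x)$. Writing $V_t(x)=f(u)$, we find that $f$ has period one and $f(u)+u^2$ is convex. If $u_0$ minimizes $f$, convexity on $[u_0,u_0+1]$ gives $f(u)\le f(u_0)+(u-u_0)(u_0+1-u)$. The oscillation of $f$ is thus at most $1/4$, and $|V_t(x)-2\De t|\le1/4$. With Eq.~(\ref{coord}) we obtain, for every coordinate $g$,
\begin{equation}
 |\Var_xg(X_t)-2\De t|\le1/2 .
 \label{varg}
\end{equation}
For a stationary start, $\Var_\rho(X_t-X_0)=\langle\Var_xX_t\rangle_\rho+\Var_\rho(\E_xX_t-x)$. The first term is within $1/4$ of $2\De t$ by Eq.~(\ref{coord}), and the second lies in $[0,1/4]$. For steady driving and a fixed or stationary start, we conclude that at all times
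\begin{equation}
 \big|\Var(X_t-X_0)-2\De t\big|\le L^2/2 .
 \label{var}
\end{equation}
The variance at a single time therefore determines $\De$ to within $L^2/(4t)$, with no knowledge of the potential and no check that transients have decayed.

{\it Gaussian approximation: a universal crossover time.} Let the driving be steady. Put $\sigma^2=2\De t$, $N=\lfloor X_t-c\rfloor$ and $\sigma_N^2=\Var_xN$. For independent summands, the Berry--Esseen error is at most $0.56$ times the sum of the third absolute central moments, divided by $\sigma_N^3$ \cite{Shev}. For Bernoulli variables that sum is at most $\sigma_N^2$, and infinite sums follow by truncation. The event $X_t<c$ equals $N\le-u$ for every $u\in(0,1]$. By Eq.~(\ref{bern}) and continuity in $u$,
\[
 \Big|\Prob_x(X_t<c)-\Phi\Big(\frac{-u-\E_xN}{\sigma_N}\Big)\Big|\le\frac{0.56}{\sigma_N},\qquad 0\le u\le1,
\]
where $\Phi$ is the standard normal distribution function.

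Since $\alpha(y)-\alpha(c)-\lfloor y-c\rfloor\in[0,1]$, we can choose $u$ so that the numerator equals $\alpha(c)-\alpha(x)-vt$. This differs from $c-x-vt$ by at most one, and the replacement costs at most $0.4/\sigma_N$. Replacing $\sigma_N$ by $\sigma$ inside $\Phi$ costs at most $\frac14|\ln(\sigma_N/\sigma)|$. If $\sigma^2\ge2$, Eq.~(\ref{varg}) gives $\sigma_N^2\ge3\sigma^2/4$ and $|\ln(\sigma_N/\sigma)|\le1/(3\sigma^2)$. The total error is then at most $1.11/\sigma+1/(12\sigma^2)<\sqrt2/\sigma$. For $\sigma^2<2$ this bound is trivial. Averaging over $x$, we obtain for \emph{any} initial law
\begin{equation}
 \sup_u\Big|\Prob\Big(\frac{X_t-X_0-vt}{\sqrt{2\De t}}\le u\Big)-\Phi(u)\Big|\le\frac{L}{\sqrt{\De t}} .
 \label{BE}
\end{equation}
For arbitrary driving, the same steps apply with the identity in place of $\alpha$ and Eq.~(\ref{coord}) in place of Eq.~(\ref{varg}). They bound the distance of the standardized $X_t$ from the Gaussian by $L/\sqrt{\Var_xX_t}$.

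Whole trajectories are controlled as well. For time-independent coefficients, let $\psi$ be the periodic solution of $b\psi'+D\psi''=2\De-2D\alpha'^2$ with $\langle\psi\rangle_\rho=0$. It\^o's formula gives the identity
\begin{equation}
 \langle M\rangle_t-2\De t=\psi(Y_0)-\psi(Y_t)+\int_0^t\frac{\psi'}{\alpha'}(Y_s)\,dM_s,\qquad \operatorname{osc}\psi\le\frac{L^2}{4},\quad\Big|\frac{\psi'}{\alpha'}\Big|\le L .
 \label{clock}
\end{equation}
To obtain the two bounds, take expectations and let $t\to\infty$, which shows that $\psi=\lim(V_t-2\De t)$. Hence $\psi=f(\alpha)$ with $f$ periodic and $f''\ge-2$, and the oscillation bound follows as before. Integrating $f''\ge-2$ gives $0=f(u\pm1)-f(u)\ge\pm f'(u)-1$, so $|f'|\le1$.

By Doob's inequality, $\sup_{s\le t}|\langle M\rangle_s-2\De s|$ has root mean square at most $\frac14+\sqrt{8\De t+1}$. The martingale central limit theorem then shows that $(X_{st}-X_0-vst)/\sqrt{2\De t}$, $0\le s\le1$, converges to Brownian motion along \emph{any} sequence of such systems and times with $\De t/L^2\to\infty$. The potential, force and temperature may vary freely along the sequence.

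{\it Higher cumulants: a zero-free strip.} For steady driving, let $K_t(k)=\ln\E_xe^{k(X_t-x)}$. For real $k$, the limit $\lambda(k)=\lim K_t(k)/t$ is the usual scaled cumulant generating function. Write $H_t(x,y)=G_{\delta_x\delta_y}(e^k)$ at time $t$. Periodicity and the Markov property give
\[
 e^{K_t}=\int_x^{x+1}H_t(x,y)\,e^{k(y-x)}dy,\qquad H_{t+s}(x,x)=\int_x^{x+1}H_t(x,y)H_s(y,x)\,dy .
\]
Let $0<\theta<\pi$. By Eq.~(\ref{phase}), the argument of each integrand is the sum of a nonincreasing and a nondecreasing function of $y$, each of which changes by $\theta$ over the interval. It therefore stays in an interval of length at most $\theta<\pi$. The integral cannot vanish, and by continuity from $\theta=0$ its argument lies in the same interval. Comparing with the integrand at $y=x$, and writing $\varphi_t=\arg H_t(x,x)$, we find
\[
 |\operatorname{Im}K_t-\varphi_t|\le\theta,\qquad|\varphi_{t+s}-\varphi_t-\varphi_s|\le\theta .
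\]
It follows that $|\operatorname{Im}K_{nt}/n-\varphi_t|\le\theta$ for every integer $n\ge1$. The analytic functions $K_{nt}/n$ vanish at $k=0$ and have locally bounded imaginary parts, so they form a normal family. By Vitali's theorem they converge to $t\lambda$ throughout $|\theta|<\pi$, and
\[
 |\operatorname{Im}(K_t-t\lambda)|\le2|\theta| .
\]

The Poisson formula for the strip now gives
\[
 \operatorname{Im}(K_t-t\lambda)=\frac12\int\frac{\zeta(s)\sin\theta}{\cosh(\kappa-s)+\cos\theta}\,ds,\qquad|\zeta|\le2 .
\]
Differentiating at $\theta=0$ yields $(K_t-t\lambda)'(\kappa)=\int\zeta(s)\ell'(\kappa-s)\,ds$, where $\ell(u)=1/(1+e^{-u})$. Thus, for all real $k$ and all $n\ge1$,
\begin{equation}
 \big|K_t^{(n)}(k)-t\lambda^{(n)}(k)\big|\le c_nL^n,\qquad c_n=2\int_{-\infty}^\infty|\ell^{(n)}(u)|\,du .
 \label{cum}
\end{equation}
At $k=0$ this bounds the finite-time correction to every cumulant, with $c_3=4/(3\sqrt3)$ and $c_4=5/6$. The case $n=1$ gives $|K_t(k)-t\lambda(k)|\le2L|k|$, which controls large deviations at finite times. We do not claim that the $c_n$ are optimal.

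{\it Relaxation in the unit cell: a sharp rate from diffusion.} We return to arbitrary driving. Let $x_1<x_2<x_1+1$, let $q_1,q_2$ be the densities of $Y_t$ for these starting points, and let $\dtv=\frac12\int|q_1-q_2|$. We may assume $\dtv>0$.

By Sturm's theorem, the number of zeros of a solution of a linear parabolic equation on the circle does not increase in time \cite{Ang}. Approximate $\delta_{x_1}-\delta_{x_2}$ by a difference of two von Mises densities of equal width, which has two simple zeros. In the limit, $q_1-q_2$ has at most two sign changes. There are therefore intervals $I_1=[c,c')$ and $I_2=[c',c+1)$ with $q_1\ge q_2$ on $I_1$ and $q_1\le q_2$ on $I_2$. Define
\begin{equation}
 G_{ab}(z)=\sum_nz^n\,\Prob_{x_a}(X_t\in I_b+n),\qquad\Delta=G_{11}G_{22}-G_{12}G_{21},
 \label{Delta}
\end{equation}
so that $\Delta(1)=\dtv$. In the Supplemental Material below we prove that all zeros of $\Delta$ are positive, and that
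\begin{equation}
 \Delta(z)=\pm Cz^m\prod_j(1-a_jz)(1-a_j'/z)
 \label{Dprod}
\end{equation}
with nonnegative summable parameters. Denote the zeros, with multiplicity, by $e^{s_j}$.

Let $g$ be the coordinate equal to $n$ on $I_1+n$ and to $n+\frac12$ on $I_2+n$. Put $w=e^{k/2}$ and
\[
 Z_a(k)=\E_{x_a}e^{kg(X_t)}=G_{a1}(1+u_a),\qquad u_a=wG_{a2}/G_{a1}.
\]
By Eq.~(\ref{phase}), $|\arg u_a|\le|\theta|/2$. For $|\theta|<\pi$ the number $1/(1+u_a)$ thus lies in the disc with diameter $[0,1]$. Consequently,
\[
 \Theta(k)=\frac{w\Delta}{Z_1Z_2}=\frac1{1+u_1}-\frac1{1+u_2}
\]
is analytic in the strip, with $|\Theta|\le1$ and $\Theta(0)=\dtv$. Its zeros are the real numbers $s_j$.

The strip is the half-plane $\operatorname{Re}w>0$, whose Blaschke factors are $\tanh[(k-s_j)/4]$. Dividing them out gives
\begin{equation}
 -\ln|\Theta(k)|=h(k)-\sum_j\ln\Big|\tanh\frac{k-s_j}{4}\Big| ,
 \label{blaschke}
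\end{equation}
with $h$ harmonic and nonnegative. By the Herglotz representation, $h$ is for real $k$ a positive superposition of $w$ and of the functions $w/(w^2+y^2)$, $y\in\mathbb R$. These are multiples of $e^{\pm k/2}$ or of $\sech[(k-s)/2]$. Each satisfies $4f''\le f$, so $4h''(0)\le h(0)$.

Now differentiate $\ln Z_1+\ln Z_2=k/2+\ln|\Delta|-\ln|\Theta|$ twice at $k=0$. Up to terms linear in $k$, each zero contributes $\ln|\sinh[(k-s_j)/2]|$ to $\ln|\Delta|$, by Eq.~(\ref{Dprod}). Using $\sinh(u/2)/\tanh(u/4)=2\cosh^2(u/4)$, we obtain
\[
 \Var_{x_1}g(X_t)+\Var_{x_2}g(X_t)=h''(0)+\frac18\sum_j\sech^2\frac{s_j}{4}.
\]
Since $\frac12\sech^2u\le-\frac12\ln(1-\sech^2u)=-\ln|\tanh u|$, four times the right-hand side is at most $-\ln\dtv$, by Eq.~(\ref{blaschke}). Equation~(\ref{coord}) now gives, for every driving,
\begin{equation}
 \dtv\le\exp\Big[2-\frac{4}{L^2}\big(\Var_{x_1}X_t+\Var_{x_2}X_t\big)\Big].
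 \label{mix}
\end{equation}

For steady driving we use Eq.~(\ref{varg}) instead. If the coefficients are time independent, we may also apply the result to an eigenfunction of the generator with eigenvalue $-\gamma\neq0$. The diameter of its range shrinks by the factor $e^{-t\operatorname{Re}\gamma}$, which cannot exceed $\sup_{x_1,x_2}\dtv$. Therefore
\begin{equation}
 \dtv\le e^{4-16\De t/L^2},\qquad\operatorname{Re}\gamma\ge\frac{16\De}{L^2}.
 \label{gap}
\end{equation}
Averaging over $x_2$, the first bound also holds for the distance to $\rho$. A particle cannot diffuse over many periods while remembering where in the cell it started. For a tilted potential, the known quadrature for $\De$ \cite{Reimann} makes Eq.~(\ref{gap}) an explicit bound on the spectrum of a non-self-adjoint operator.

{\it Unbiased periodic systems: optimality of the constants.} The extreme cases already occur at $F=0$ with a stationary start, where $\rho\propto e^{-\beta U}$ and $\alpha'\propto e^{\beta U}$. Time reversal changes the sign of $M_t$, so $M_t$ is uncorrelated with $\chi(Y_t)$ as well as with $\chi(Y_0)$. Hence
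\[
 \Var(X_t-X_0)-2\De t=\E_\rho[\chi(Y_t)-\chi(Y_0)]^2\longrightarrow2\Var_\rho\chi\qquad(t\to\infty).
\]
Choose an even $U$ with its only global maximum at $0$ and its only global minima at $\pm\varepsilon$. As $\beta\to\infty$, $\alpha$ becomes constant on $(0,1)$, and $\rho$ concentrates equally at $\varepsilon$ and $1-\varepsilon$. The limit above tends to $(1-2\varepsilon)^2/2$, so the constant $1/2$ in Eq.~(\ref{var}) cannot be lowered.

Next let $U$ have two global minima $y_1,y_2$ of equal positive curvature, separated by two global maxima of equal negative curvature. As $\beta\to\infty$, each well has weight $1/2$ and $\alpha$ rises by $1/2$ across each barrier. The trial function $f=4\operatorname{dist}(\alpha-\alpha(y_1),\mathbb Z)-1$ has $D_0\langle f'^2\rangle_\rho=16\De$ and $\Var_\rho f\to1$. By the Rayleigh principle the spectral gap is at most $(16+o(1))\De$, so the constant $16$ cannot be raised.

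Finally, take a single deep well and hold $\sigma$ fixed as $\beta\to\infty$. The displacement concentrates near the integers, while the Gaussian gives the interval $(1/4,3/4)$ a probability of order $1/\sigma$ for large $\sigma$. The rate in Eq.~(\ref{BE}) is thus optimal up to a constant factor.

{\it Higher-dimensional periodic environments.} Separable potentials obey all our bounds component by component, but general ones do not. Take $F=0$, $D_0=1$ and a smooth $U\ge0$ on the unit two-torus. Let $U$ vanish on the lane $|y_2|\le1/8$ and on the disc $B$ of radius $1/8$ about $(1/2,1/2)$. Let it be radial in the concentric disc of radius $1/4$ and positive on the boundary of that disc. Since $\rho\ge1$ wherever $U=0$, Jensen's inequality along the lane gives
\[
 (\De)_{11}=\big\langle|\mathbf e_1+\nabla\chi_1|^2\big\rangle_\rho\ge1/4\qquad\text{for all }\beta .
\]

Fix an arbitrarily large $t$. For a particle started in $B$, the distance from the center is a one-dimensional diffusion facing a barrier proportional to $\beta$. The probability of leaving the larger disc before time $t$ therefore tends to zero as $\beta\to\infty$. This rules out Eqs.~(\ref{BE}) and (\ref{gap}) with any universal constants. The stationary displacement is the average of a forward and a backward Brownian motion \cite{LZ}, so its fourth moment is bounded uniformly in $\beta$. By the Cauchy--Schwarz inequality, escaping paths contribute $o(1)$ to the mean-square displacement averaged over starting points in $B$. For large $\beta$ some starting point thus has variance below one, although $2(\De)_{11}t\ge t/2$. Equation~(\ref{var}) fails too.

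In summary, total positivity strengthens the corrector--martingale description of one-dimensional periodic transport to an exact decomposition into independent steps. The Lifson--Jackson and Stratonovich coefficients then describe the displacement at all times, with errors that do not depend on the landscape. Gaussian statistics and relaxation in the cell both set in no later than a universal multiple of $L^2/\De$, at equilibrium and far from it.

\section*{Supplemental Material}

{\it Zeros of the determinant.} We prove Eq.~(\ref{Dprod}) for the function $\Delta$ of Eq.~(\ref{Delta}), assuming $\Delta(1)>0$. Let $T$ be the doubly infinite matrix of transition probabilities whose rows $2i,2i+1$ correspond to the points $x_1+i,x_2+i$ and whose columns $2j,2j+1$ correspond to the intervals $I_1+j,I_2+j$. By Eq.~(\ref{KM}), all its minors are nonnegative. Sorting rows and columns by parity splits $T$ into four Toeplitz blocks $\mathbf G_{ab}$ with symbols $G_{ab}$.

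Choose $r>0$ such that $G_{11}$ has no zero on $|z|=r$, and let $m$ be its winding number there. Multiply the $(i,j)$ entry of each block by $r^{j-i}$. This preserves the signs of all minors of $T$ and changes the symbols to $G_{ab}(rz)$. Let $\mathbf A_J$ be the section of $\mathbf G_{11}$ with $|i|\le J$ and $|j-m|\le J$. It is a finite Toeplitz matrix with symbol $z^{-m}G_{11}(rz)$.

We use the Gohberg--Feldman theorem \cite{BS}: if a continuous symbol has no zeros on the unit circle and winding number zero, its large Toeplitz sections are invertible, with uniformly bounded inverses. Let $P_J$ and $P_J'$ project onto the retained rows and columns. For $f\in\ell^2(\mathbb Z)$,
\[
 \mathbf A_J^{-1}P_J\mathbf G_{11}f-P_J'f=\mathbf A_J^{-1}P_J\mathbf G_{11}(1-P_J')f\longrightarrow0 .
\]
Thus $\mathbf A_J^{-1}P_J\to\mathbf G_{11}^{-1}$ strongly. The Schur complements $\mathbf S_J=\mathbf G_{22}-\mathbf G_{21}\mathbf A_J^{-1}P_J\mathbf G_{12}$ therefore converge entrywise to the Toeplitz matrix $\mathbf S$ with symbol $(\Delta/G_{11})(rz)$.

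Fix a minor of $\mathbf S_J$ and take $J$ large. By Schur's formula, this minor times $\det\mathbf A_J>0$ is the determinant of a submatrix of $T$ in which the odd rows and columns have been moved to the end. Row $2i+1$ passes $J-i$ even rows, and column $2j+1$ passes $J+m-j$ even columns. Collecting the signs and letting $J\to\infty$, we see that all minors of the matrix $[(-1)^{j-i+m}\mathbf S_{ij}]$ are nonnegative. By Edrei's theorem, $(-1)^m(\Delta/G_{11})(-z)$ has the form (\ref{edrei}). In particular, all zeros of $\Delta/G_{11}$ in $\mathbb C\setminus\{0\}$ are positive.

Suppose now that $\Delta$ has a zero of order $n\ge1$ at a point $z_0\notin[0,\infty)$. Then $G_{11}$ vanishes at $z_0$ to order at least $n$. Shifting the row or column labels of $T$ by one puts any of the four blocks in the role of $\mathbf G_{11}$, and changes $\Delta$ only by a sign and a power of $z$. Hence all four $G_{ab}$ vanish at $z_0$ to order at least $n$, and $\Delta$ vanishes to order at least $2n$. This is a contradiction.

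In the product $G_{11}\cdot(\Delta/G_{11})$, the negative zeros of the first factor therefore cancel exactly against the poles of the second. What remains is Eq.~(\ref{Dprod}) multiplied by $e^{-a_0z-a_0'/z}$, with $a_0,a_0'\ge0$. On the negative axis every factor of the infinite product is at least one, while $\ln|\Delta(z)|\le C'(1+\ln^2|z|)$. This forces $a_0=a_0'=0$ and completes the proof.

\end{document}
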